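\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Constant sigma-k curvature and Pansu spheres]{A short proof of the
characterization of Pansu spheres by umbilicity and constant sigma-k curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg group, umbilic hypersurface, sigma-k curvature, Pansu sphere}

\begin{abstract}
Cheng, Chiu, Hwang and Yang proved that a closed, connected, umbilic
hypersurface of the Heisenberg group $H_n$, $n\ge2$, with nonzero Euler number
and positive constant sigma-k curvature is a Pansu sphere. We give a short,
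self-contained proof, in which an explicit first integral replaces the
phase-plane analysis. We also show that the hypotheses on the Euler number and
on the sign of the curvature can be dropped.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

In \cite{CCHY1}, Cheng, Chiu, Hwang and Yang introduced umbilic hypersurfaces of
the Heisenberg group and characterized Pansu spheres among them by constant
horizontal mean curvature. In \cite{CCHY2} they did the same for every
elementary symmetric function of the principal curvatures. In this paper we
derive their theorem directly from the definitions.

We first fix the notation. Write $H_n=\C^n\times\R$, $n\ge2$, with coordinates
$(z,t)$, and let $\ip{\cdot}{\cdot}$ be the real inner product of $\C^n$. The
contact form satisfies
\[
\Theta=dt+\ip{iz}{dz},\qquad d\Theta(U,V)=2\ip{i\,dz(U)}{dz(V)} .
\]
We identify each plane of $\xi=\ker\Theta$ with $\C^n$ by means of $dz$. The CR
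structure $J$ is then multiplication by $i$, the Levi metric is
$\ip{\cdot}{\cdot}$, and the pseudohermitian connection $\nabla$ differentiates
componentwise. A Heisenberg translation preserves $\Theta$ and adds a constant
to $z$.

Let $\Sigma$ be an immersed, orientable $C^2$ hypersurface. A point is
\emph{singular} if $T\Sigma=\xi$ there, and \emph{regular} otherwise. As in
\cite{CCHY2}, the regular part is assumed to be $C^\infty$. On it the
orientation determines a unit vector $\nu\in\xi$ orthogonal to
$\xi\cap T\Sigma$, the horizontal normal (written $e_{2n}$ in \cite{CCHY2}). We
have
\[
\xi\cap T\Sigma=\xi'\oplus\R e_n,\qquad \xi':=(\C\nu)^\perp,\qquad e_n:=-i\nu .
\]
The function $\alpha$ is defined by $\partial_t+\alpha\nu\in T\Sigma$.
Equivalently, $T\Sigma$ is cut out by the equation
\begin{equation}\label{tangent}
\ip{\nu}{dz}=\alpha\Theta .
\end{equation}
The shape operator on $\xi\cap T\Sigma$ is
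$\mathfrak S(v)=-\nabla_v\nu+\alpha J'v$, where $J'=J$ on $\xi'$ and
$J'e_n=0$. One calls $\Sigma$ \emph{umbilic} if, at every regular point,
$\mathfrak S$ acts on $\xi'$ as a real scalar $k$. In complex notation this reads
\begin{equation}\label{umbilic}
\nabla_X\nu=-wX\quad\text{for }X\in\xi',\qquad\text{where }w:=k-i\alpha .
\end{equation}
The vector $e_n$ is then an eigenvector too (Proposition \ref{codazzi}), and we
call its eigenvalue $l$. For $1\le m\le 2n-1$, the sigma-$m$ curvature is
\begin{equation}\label{sigma}
\sigma_m=\binom{2n-2}{m-1}lk^{m-1}+\binom{2n-2}{m}k^m .
\end{equation}
Reversing $\nu$ changes the signs of $\alpha$, $k$ and $l$.

For $\lambda>0$, the \emph{Pansu sphere} $S_\lambda$ consists of the two graphs
$2\lambda^2t=\pm\big(\lambda|z|\sqrt{1-\lambda^2|z|^2}+\arccos\lambda|z|\big)$,
$|z|\le1/\lambda$. In other words,
\begin{equation}\label{pansu}
S_\lambda=\big\{(z,t):\ \lambda|z|=\cos\theta,\ \
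2\lambda^2t=\theta+\sin\theta\cos\theta,\ \ |\theta|\le\tfrac\pi2\big\}.
\end{equation}
It is homeomorphic to $S^{2n}$. The main theorem of \cite{CCHY2} is the
following.

\begin{thmA}
Let $\Sigma\subset H_n$, $n\ge2$, be an immersed, connected, orientable, closed,
umbilic hypersurface with nonzero Euler number. If $\sigma_m$ is a positive
constant for some $1\le m\le 2n-1$, then a Heisenberg translation carries
$\Sigma$ onto a Pansu sphere.
\end{thmA}

On the way we prove the rotational symmetry theorem of \cite{CCHY2}, in the
following form.

\begin{thmB}
Let $\Sigma$ be connected and umbilic, with $w\not\equiv0$; the last condition
holds whenever $\Sigma$ is closed. Then the regular part is connected and the
singular points are isolated. After a Heisenberg translation,
\begin{equation}\label{centred}
\nu=-wz\ \text{ at regular points},\qquad z=0\ \text{ at singular points}.
\end{equation}
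The infinitesimal rotations about the $t$-axis are then tangent to $\Sigma$. In
particular, $\Sigma$ is rotationally invariant if it is closed.
\end{thmB}

One further paragraph removes two hypotheses from Theorem A.

\begin{thmC}
Let $\Sigma$ be closed, connected and umbilic, with $\sigma_m$ constant for some
$1\le m\le2n-1$. Then a Heisenberg translation carries $\Sigma$ onto a Pansu
sphere. In particular $\sigma_m\ne0$, and $\sigma_m>0$ if $m$ is even.
\end{thmC}

This contains \cite[Theorem C]{CCHY2}. It also shows that the additional closed
examples with $\sigma_m<0$ and $m\ge4$ even, whose possibility is raised after
that theorem and in \cite[Proposition 4.2]{CCHY2}, do not exist. For $m=1$ and
embedded hypersurfaces of positive mean curvature, the Euler number hypothesis
was removed by Chiu, Lai and Liu \cite[Corollary 4.4]{CLL}.

The proof of Theorem A in \cite{CCHY2} rests on a region-by-region study of an
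ODE system in the $(\alpha,k)$-plane. It also uses four results of
\cite{CCHY1}: the isolation of singular points, the integrability conditions,
the foliation generated by $\xi'$, and the classification of the case $l=2k$.
We quote none of these. Our proof consists in checking that three explicit
functions are constant:
\[
z+\frac{\nu}{w},\qquad |z|^{2n+m-1}(k^m-a),\qquad
2\lambda^2t-\theta-\sin\theta\cos\theta .
\]
Here $a$ is a fixed multiple of $\sigma_m$ and $\theta=\arctan(\alpha/\lambda)$.
The first function locates the axis. The second tends to zero at a singular
point, so $k$ is a constant $\lambda$. The third then gives the equation of
$S_\lambda$.

Each of these functions has a precedent. The first is the horizontal part of the
leaf centre in the proof of \cite[Theorem B]{CCHY2}. The identities that make it
constant are in \cite[Proposition 4.2]{CCHY1}; we obtain them from a single
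$\C^n$-valued one-form, without moving frames. For $m=1$ the second is, up to
sign, the energy of Ritor\'e and Rosales \cite{RR}, which \cite{CLL} expresses
through $k$ and uses for the classification just mentioned. Similar first
integrals are classical for rotation hypersurfaces of space forms \cite{Pal},
and \cite[Appendix A]{CCHY2} gives an integrating factor for the ODE system,
with one integral left unevaluated. Finally, Chen, Kao and Lien
\cite[Section 2]{CKL} use the first and third functions, with $k=\lambda=1$, to
recognize Pansu spheres in their work on stability. Our Proposition \ref{zero}
runs parallel to their argument.

Section 2 contains the proof of Theorem B, and Section 3 treats the first
integral. Theorems A and C are deduced in Section 4.

\section{Umbilicity and rotational symmetry}

We begin with three standard facts, valid for any hypersurface.

\begin{lemma}\label{basic}
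\textup{(a)} The regular points are dense.

\textup{(b)} $|\alpha|\to\infty$ along regular points tending to a singular point.

\textup{(c)} On a connected open set of regular points, a smooth function
annihilated by $\xi'$ and $e_n$ is constant.
\end{lemma}

\begin{proof}
(a) If $\Theta$ vanished on an open subset of $\Sigma$, so would $d\Theta$. But
$d\Theta$ is nondegenerate on $\xi$.

(b) Otherwise the tangent vectors $\partial_t+\alpha\nu$ would subconverge to a
tangent vector at the singular point on which $\Theta=1$.

(c) Since $n\ge2$, there is a local unit section $X$ of $\xi'$, and
\begin{equation}\label{bracket}
\Theta([X,JX])=-d\Theta(X,JX)=-2 .
\end{equation}
So $\xi'$, $e_n$ and $[X,JX]$ span $T\Sigma$, and all of them annihilate the
function.
\end{proof}

\begin{proposition}\label{codazzi}
On the regular part of an umbilic hypersurface, $\nabla_{e_n}\nu=-le_n$ for a
real function $l$. Moreover,
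\[
Xk=X\alpha=Xl=0\quad(X\in\xi'),\qquad e_nw=iw(l-w).
\]
The real and imaginary parts of the last equation are
\begin{equation}\label{ode}
e_nk=(l-2k)\alpha,\qquad e_n\alpha=k^2-\alpha^2-kl .
\end{equation}
\end{proposition}

\begin{proof}
Consider the $\C^n$-valued one-form $\beta:=d\nu+w\,dz$. It vanishes on $\xi'$
by \eqref{umbilic}, and $d\beta=dw\wedge dz$. Let $X$ be a local unit section of
$\xi'$, and put $Y:=JX$.

\emph{Step 1.} The exterior derivative of \eqref{tangent}, evaluated on $X$ and
any tangent vector $V$, is
\[
\ip{-wX}{dz(V)}-\ip{d\nu(V)}{X}=(X\alpha)\Theta(V)+2\alpha\ip{iX}{dz(V)} .
\]
Since $w+2i\alpha=\bar w$, this says
\begin{equation}\label{sym}
\ip{\beta(V)}{X}=-(X\alpha)\,\Theta(V).
\end{equation}
Taking $V=e_n$ shows that $\nabla_{e_n}\nu$ is orthogonal to $\xi'$. It is also
orthogonal to $\nu$, so it has the form $-le_n$. Hence $\beta(e_n)=(w-l)e_n$.

\emph{Step 2.} The bracket $[X,e_n]$ is horizontal, because $d\Theta(X,e_n)=0$.
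Thus
\[
[X,e_n]=\nabla_Xe_n-\nabla_{e_n}X=iwX-\nabla_{e_n}X .
\]
By Step 1, $\nabla_{e_n}$ preserves $\C\nu$, and so it preserves $\xi'$.
Therefore
\begin{equation}\label{comm}
[X,e_n]\in\xi',\qquad [Y,e_n]=J[X,e_n].
\end{equation}
Evaluating $d\beta=dw\wedge dz$ on $(X,e_n)$ now gives
\[
(Xw-Xl)e_n+iw(w-l)X=(Xw)e_n-(e_nw)X .
\]
As $X$ and $e_n$ are independent over $\C$, we get $Xl=0$ and $e_nw=iw(l-w)$.

\emph{Step 3.} Evaluating the same equation on $(X,Y)$ gives
$\beta([X,Y])=(Yw-i\,Xw)X$. Take $V=[X,Y]$ in \eqref{sym} and use
\eqref{bracket}. We obtain $Yk-X\alpha=2X\alpha$. By homogeneity,
\begin{equation}\label{three}
(JZ)k=3Z\alpha\qquad\text{for all }Z\in\xi' .
\end{equation}
In particular $Yk=3X\alpha$ and $Xk=-3Y\alpha$. Differentiate the first of these
along $e_n$. The commutator terms $[Y,e_n]k$ and $3[X,e_n]\alpha$ cancel by
\eqref{comm} and \eqref{three}, leaving $Y(e_nk)=3X(e_n\alpha)$. By \eqref{ode}
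and $Xl=Yl=0$, this is
\[
(l-2k)Y\alpha-2\alpha Yk=-3(l-2k)Xk-6\alpha X\alpha ,
\]
which reduces to $(l-2k)Xk=0$. On the open set where $Xk\neq0$ we would have
$l=2k$, and hence $2Xk=Xl=0$. So that set is empty. Thus $\xi'$ annihilates $k$,
and by \eqref{three} it annihilates $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\alpha\equiv0$, then $\partial_t$ is tangent to $\Sigma$ everywhere, by
Lemma \ref{basic}(a). This is impossible at a maximum point of $t$. So
$w\not\equiv0$ when $\Sigma$ is closed.

Let $\Omega$ be a component of the set of regular points where $w\ne0$, and put
$c:=z+\nu/w$ on $\Omega$. By \eqref{umbilic} and Proposition \ref{codazzi},
\[
Xc=X-X=0\quad(X\in\xi'),\qquad
e_nc=e_n-\frac{l}{w}\,e_n+\frac{l-w}{w}\,e_n=0 .
\]
So $c$ is constant, and a translation makes it zero. Then $\nu=-wz$ and
$|w||z|=1$ on $\Omega$.

Let $p$ be a boundary point of $\Omega$ in $\Sigma$. If $p$ were regular, then
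$|w||z|=1$ would hold at $p$, and $p$ would belong to $\Omega$. So $p$ is
singular, and $z(p)=0$ by Lemma \ref{basic}(b). Since $T_p\Sigma=\xi_p$, the map
$z$ takes a neighbourhood $B$ of $p$ diffeomorphically onto a ball about $0$.
The connected set $B\setminus\{p\}$ meets $\Omega$. It misses $\partial\Omega$,
on which $z=0$. Hence $B\setminus\{p\}\subset\Omega$. It follows that
$\overline\Omega$ is open and closed, so $\overline\Omega=\Sigma$. Thus $\Omega$
is the whole regular part, the singular points are isolated, and
\eqref{centred} holds.

With $\nu=-wz$, equation \eqref{tangent} for $T\Sigma$ becomes
$k\ip{z}{dz}+\alpha\,dt=0$. Every infinitesimal rotation about the $t$-axis
satisfies this equation and vanishes at the singular points, so it is tangent to
$\Sigma$. If $\Sigma$ is closed, its flow on $\Sigma$ is complete.
\end{proof}

\section{A first integral}

In this section $\Sigma$ is as in Theorem B, translated so that \eqref{centred}
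holds, and $\sigma_m$ is constant. Put $r:=|z|$. At a regular point we have
$\xi'=(\C z)^\perp$ and $e_n=iwz$, while $dt=-\ip{iz}{dz}$ on $\xi$. Hence
\begin{equation}\label{profile}
(\alpha^2+k^2)r^2=1,\qquad Xr=Xt=0\ \ (X\in\xi'),\qquad
e_nr=\alpha r,\qquad e_nt=-kr^2 .
\end{equation}
Let $N:=2n+m-1$, and define the constant $a$ by
$\sigma_m=\frac Nm\binom{2n-2}{m-1}a$. Since
$\binom{2n-2}{m}=\frac{2n-1-m}{m}\binom{2n-2}{m-1}$, formula \eqref{sigma}
becomes
\begin{equation}\label{curv}
mk^{m-1}(l-2k)+N(k^m-a)=0 .
\end{equation}

\begin{proposition}\label{integral}
The function $F:=r^N(k^m-a)$ is constant on the regular part. If $\Sigma$ has a
singular point, then $F=0$.
\end{proposition}

\begin{proof}
The distribution $\xi'$ annihilates $r$ and $k$. By \eqref{ode},
\eqref{profile} and \eqref{curv},
\[
e_nF=\alpha r^N\big[N(k^m-a)+mk^{m-1}(l-2k)\big]=0 .
\]
So $F$ is constant by Lemma \ref{basic}(c). Since $|k|\le1/r$, we have
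$|F|\le r^{2n-1}+|a|r^N$. This bound tends to $0$ at a singular point.
\end{proof}

\begin{proposition}\label{zero}
If $\Sigma$ is closed and $F=0$, then $a=k^m\neq0$ and $\Sigma$ is a vertical
translate of a Pansu sphere.
\end{proposition}

\begin{proof}
We have $k^m=a$ on the connected regular part, so $k$ is constant. If $k=0$,
then $t$ is constant by \eqref{profile} and Lemma \ref{basic}, which is
impossible on a closed hypersurface. So $k\ne0$, and \eqref{curv} gives $l=2k$.
Reversing $\nu$ if necessary, we may assume $k=\lambda>0$.

Put $\theta:=\arctan(\alpha/\lambda)$. By \eqref{ode} we have
$e_n\alpha=-(\lambda^2+\alpha^2)$. Together with \eqref{profile}, this gives
\[
\lambda r=\cos\theta,\qquad e_n\theta=-\lambda,\qquad
\lambda\,e_nt=-\cos^2\theta .
\]
Hence $2\lambda^2t-\theta-\sin\theta\cos\theta$ is annihilated by $e_n$, as well
as by $\xi'$. It is therefore constant, and a vertical translation makes it
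zero. By \eqref{pansu}, the regular part is now mapped into $S_\lambda$. By
density, so is all of $\Sigma$.

The map $\Sigma\to S_\lambda$ is continuous and locally injective, so it is a
local homeomorphism by invariance of domain. Since $\Sigma$ is compact, it is a
covering. Since $\Sigma$ is connected and $S_\lambda$ is simply connected, it is
a homeomorphism.
\end{proof}

\section{Proofs of Theorems A and C}

In both theorems $\Sigma$ is closed, so Theorem B and the results of Section 3
apply.

\begin{proof}[Proof of Theorem A]
If every point were regular, $e_n$ would be a nowhere vanishing vector field on
$\Sigma$, and the Euler number would be zero. So $\Sigma$ has a singular point.
Then $F=0$ by Proposition \ref{integral}, and Proposition \ref{zero} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{zero}, it suffices to show that $F=0$. Suppose that
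$F\neq0$. Then every point is regular. At a maximum point of $t$ we have $k=0$,
by \eqref{profile}. If $r_0$ is the value of $r$ there, then $F=-ar_0^N$, so
$a\ne0$. Equation \eqref{curv} at the same point now forces $m=1$. Reversing
$\nu$ if necessary, we may assume $a>0$. Then
\[
k=a\big(1-(r_0/r)^{2n}\big),\qquad l=2na-(2n-2)k ,
\]
and $k$ has the sign of $r-r_0$. By \eqref{ode} and \eqref{profile} we have
$e_n(\alpha r)=rk(k-l)$. Hence $h:=2na\,t-r_0\alpha r$ satisfies
\[
e_nh=-r\big[2na\,k(r-r_0)+(2n-1)r_0k^2\big]\le0,
\]
with equality only where $k=0$. Follow the integral curve of $e_n$ forward from
a minimum point of $h$. Along it $h$ cannot decrease, so $k\equiv0$ and
$r\equiv r_0$. Then also $\alpha r=e_nr=0$ along the curve, which contradicts
$(\alpha^2+k^2)r^2=1$.
\end{proof}

\end{document}
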